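\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{dis}[thm]{Discussion}
\newtheorem{notation}[thm]{Notation}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Cohen}{Cohen}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\lh}{lg}
\DeclareMathOperator{\set}{set}
\DeclareMathOperator{\ran}{ran}
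\newcommand{\QQ}{\mathbb Q}
\newcommand{\BB}{\mathbb B}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\Am}{\mathbb A}
\newcommand{\V}{\mathbf V}
\newcommand{\W}{\mathbf W}
\newcommand{\nst}{\mathbf{nst}}
\newcommand{\Spr}{S^\kappa_{\mathrm{pr}}}
\newcommand{\bk}{\mathfrak b_\kappa}
\newcommand{\dk}{\mathfrak d_\kappa}
\newcommand{\on}{{\upharpoonright}}
\newcommand{\seq}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}[1]{[\![#1]\!]}

\title{The Bartoszy\'nski--Raisonnier--Stern Theorem Can Fail\\ in the Higher Cicho\'n Diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baumhauer, Goldstern and Shelah conjectured that the additivity of the higher null ideal $\id(\QQ_\kappa)$ can exceed that of the meager ideal on $2^\kappa$. We prove this conjecture, and refute the dual inequality in the same model. It is consistent that $\kappa$ is weakly compact and
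\[
\bk<\add(\QQ_\kappa)=\cof(\QQ_\kappa)<\dk .
\]
A strongly unfoldable cardinal suffices, so the hypothesis is compatible with $\V=\mathbf L$. If $\kappa$ is supercompact, it can be kept supercompact. The model also satisfies $\bk<\non(\Cohen_\kappa)$, and it settles the conjecture of the same authors about slaloms.

In the other direction, we show in ZFC that both classical inequalities hold at $\kappa$ whenever some stationary subset of $\Spr$ reflects only at points of $\Spr$.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Two inequalities of the classical Cicho\'n diagram say that measure controls category:
\[
\add(\mathrm{null})\le\add(\mathrm{meager}),\qquad \cof(\mathrm{meager})\le\cof(\mathrm{null}).
\]
They are due to Bartoszy\'nski \cite{Ba} and to Raisonnier and Stern \cite{RS}. We study what becomes of them when $2^\omega$ is replaced by $2^\kappa$ for an inaccessible cardinal $\kappa$.

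\subsection*{The higher null ideal}

Shelah \cite{Sh1004} defined a forcing $\QQ_\kappa$ which, for weakly compact $\kappa$, behaves much like random forcing. With it comes an ideal $\id(\QQ_\kappa)$ of null subsets of $2^\kappa$. Baumhauer, Goldstern and Shelah \cite{BGS} compared this ideal with the meager ideal and produced the vertical separations of the resulting diagram. They obtained $\add(\QQ_\kappa)\le\add(\Cohen_\kappa)$ and its dual under extra assumptions, such as the existence of a non-reflecting stationary subset of a certain set $\Spr$ of inaccessibles. They conjectured that $\add(\QQ_\kappa)>\add(\Cohen_\kappa)$ is consistent for sufficiently large cardinals \cite[Conjecture 5.2.12]{BGS}.

Any model of the conjecture satisfies $\bk<\non(\Cohen_\kappa)$, so it calls for a horizontal separation in the diagram of \cite{BBFM}. The survey \cite{vdV} records just one horizontal separation with $\kappa^{<\kappa}=\kappa$. This is Shelah's theorem \cite{Sh945} that $\cov(\Cohen_\kappa)<\dk$ is consistent relative to a supercompact cardinal. The difficulty is to iterate without adding dominating reals. Ros{\l}anowski \cite{Ro} recently showed that at a non-Mahlo $\kappa$ carrying a diamond, the natural iterands already add them in one step.

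\subsection*{The main result}

\begin{mainthm}
Let $\kappa$ be strongly unfoldable. After a preparatory forcing, for all cardinals $\kappa<\theta=\cf(\theta)\le\mu=\mu^\kappa$ there is a $\kappa$-strategically closed $\kappa^+$-c.c.\ forcing extension in which $\kappa$ is weakly compact and
\begin{gather*}
\add(\Cohen_\kappa)=\bk=\kappa^+,\\
\add(\QQ_\kappa)=\cov(\QQ_\kappa)=\non(\QQ_\kappa)=\cof(\QQ_\kappa)=\cov(\Cohen_\kappa)=\non(\Cohen_\kappa)=\theta,\\
\dk=\cof(\Cohen_\kappa)=2^\kappa=\mu .
\end{gather*}
If $\kappa$ is supercompact, the preparation can be chosen so that $\kappa$ is supercompact in this extension whenever $(\kappa,\mu]$ contains no inaccessible.
\end{mainthm}

For $\kappa^+<\theta<\mu$ both classical inequalities fail. The theorem also lowers the hypothesis for $\cov(\Cohen_\kappa)<\dk$ from supercompactness to strong unfoldability. We do not determine the exact consistency strength of these separations.

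The plan of the proof comes from \cite{Sh945} and the corrected iterations of \cite{Sh1126,HS}. One forces with the subalgebra generated by a few generic objects of a larger iteration, and excludes dominating reals by reflection. We do not use the theorems of those papers. Our subalgebra is selected by a counting argument, and we add factors of size $\kappa$ that keep $\kappa$ large in the submodel.

\subsection*{Overview of the paper}
\begin{itemize}
\item Section~\ref{s:pre} collects the facts we quote about $\id(\QQ_\kappa)$ and about indestructibility.
\item Section~\ref{s:tools} defines the large iteration and proves an amalgamation lemma for it.
\item Section~\ref{s:small} selects the subalgebra, and shows that it adds no dominating real and preserves the largeness of $\kappa$.
\item Section~\ref{s:zfc} extends the range of cardinals at which the classical inequalities are provable.
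\item Section~\ref{s:model} proves the Main Theorem and draws the consequences for slaloms.
\end{itemize}

\section{Preliminaries}\label{s:pre}

We follow the notation of \cite{BGS}, whose results are cited by their numbers in the arXiv version of June 2018. In particular, $q\le p$ means that $q$ is stronger, and $\kappa$-closed means ${<}\kappa$-closed. Throughout, $\kappa$ is an inaccessible limit of inaccessibles. We write $\eps^\dagger$ for the least inaccessible above $\eps$.

\subsection{The Ideal $\id(\QQ_\kappa)$}

A set of ordinals is \emph{nowhere stationary} if it is nonstationary in every ordinal of uncountable cofinality. For a set of inaccessibles it suffices to check this at inaccessibles. For $A\seq2^{<\kappa}$ and $J\seq\kappa$ let
\begin{gather*}
S(A)=\{\delta:A\cap2^\delta\ne\emptyset\},\qquad A\on J=\{s\in A:\lh(s)\in J\},\\
\set_0^-(A)=\{\eta\in2^\kappa:\eta\on\delta\in A\text{ for unboundedly many }\delta<\kappa\}.
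\end{gather*}
We will not need the definitions of $\QQ_\kappa$ and $\Spr$, only the following facts from \cite{Sh1004,BGS}. Here $\nst^{\mathrm{pr}}_\kappa$ is the family of nowhere stationary subsets of $\Spr$, ordered by inclusion modulo bounded sets, written $\seq^*$.

\begin{fact}\label{f:null}\
\begin{enumerate}[(1)]
\item For inaccessible $\delta$, the ideal $\id(\QQ_\delta)$ on $2^\delta$ is proper, contains the singletons, and is closed under unions of $\delta$ sets.
\item $\Spr$ consists of inaccessibles that are not weakly compact. It is stationary if $\kappa$ is Mahlo \cite[1.3.3]{BGS}.
\item If $S(A)$ is a nowhere stationary set of inaccessibles and $A\cap2^\delta\in\id(\QQ_\delta)$ for $\delta\in S(A)$, then $\set_0^-(A)\in\id(\QQ_\kappa)$. If $\kappa$ is weakly compact, every member of $\id(\QQ_\kappa)$ is covered by such a set with $S(A)\seq\Spr$ \cite[3.2.2, 3.2.5, 3.2.7]{BGS}.
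\item If $\Spr$ is stationary, then $\add(\QQ_\kappa)\le\add(\nst_\kappa^{\mathrm{pr}})$ and $\cof(\nst_\kappa^{\mathrm{pr}})\le\cof(\QQ_\kappa)$ \cite[3.3.7]{BGS}.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[5.1.2, 5.1.3, 5.1.5, 5.2.2, 5.2.3]{BGS}}]\label{f:ineq}\
\begin{enumerate}[(1)]
\item $\add(\Cohen_\kappa)=\min(\bk,\cov(\Cohen_\kappa))$ and $\cof(\Cohen_\kappa)=\max(\dk,\non(\Cohen_\kappa))$.
\item $\cov(\QQ_\kappa)\le\non(\Cohen_\kappa)$ and $\cov(\Cohen_\kappa)\le\non(\QQ_\kappa)$.
\item If $\add(\Cohen_\kappa)<\bk$, then $\cov(\QQ_\kappa)\le\add(\Cohen_\kappa)$. If $\dk<\cof(\Cohen_\kappa)$, then $\cof(\Cohen_\kappa)\le\non(\QQ_\kappa)$.
\item $\bk$ and $\dk$ are the bounding and dominating numbers of the clubs of $\kappa$ under $\supseteq^*$.
\end{enumerate}
\end{fact}

\subsection{Promises}

\begin{dfn}
A set $A\seq2^{<\kappa}$ is a \emph{promise} if $S(A)$ is a nowhere stationary set of inaccessibles, none of them weakly compact, and $A\cap2^\delta\in\id(\QQ_\delta)$ for all $\delta\in S(A)$. It is \emph{above $\eps$} if $S(A)\cap(\eps+1)=\emptyset$. It is \emph{bounded} if $S(A)$ is bounded in $\kappa$.
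\end{dfn}

Subsets and finite unions of promises are promises. Among models with the same $V_\kappa$, the statement ``$A$ is a promise and $C$ is a club disjoint from $S(A)$'' is absolute.

\begin{lem}\label{l:prom}\
\begin{enumerate}[(a)]
\item If $\gamma\le\kappa$ and $A_\beta$ is a promise above $\beta$ for each $\beta<\gamma$, then $\bigcup_{\beta<\gamma}A_\beta$ is a promise.
\item A union of fewer than $\eps^\dagger$ promises above $\eps$ is a promise.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), only the $A_\beta$ with $\beta<\delta$ contribute to level $\delta$. Below an inaccessible $\delta\le\kappa$, the set of nonempty levels is a diagonal union of nonstationary sets. For (b), note that a promise above $\eps$ is above every $\beta<\eps^\dagger$.
\end{proof}

\subsection{Indestructibility}

Strongly unfoldable cardinals are totally indescribable and remain strongly unfoldable in $\mathbf L$; see \cite{Vi,Jo}. Measurable cardinals are $\Pi^2_1$-indescribable \cite[\S6]{Ka}.

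\begin{fact}[Johnstone \cite{Jo}]\label{f:jo}
If $\kappa$ is strongly unfoldable, there is a forcing extension in which its strong unfoldability is indestructible by $\kappa$-closed $\kappa^+$-c.c.\ forcing.
\end{fact}

For supercompact $\kappa$ we need a routine variant of Laver's theorem \cite{La}; compare \cite[Section 6.6]{BGS}.

\begin{dfn}
A forcing $\PP$ \emph{has $\lambda$-master conditions} if for all large regular $\chi$ there is $x\in H(\chi)$ with the following property. Suppose that $x\in N\prec H(\chi)$, $|N|<\kappa$, $b=N\cap\kappa\in\kappa$ and $|N\cap\lambda|<b^\dagger$. Then every filter on $\PP\cap N$ that is generic over $N$ has a lower bound in $\PP$.
\end{dfn}

\begin{lem}\label{l:laver}
If $\kappa$ is supercompact, there is a forcing extension $\V_1$ such that the following holds in every extension $\V$ of $\V_1$ by a forcing $\Add(\kappa,\mu)$. If $(\kappa,\lambda]$ contains no inaccessible and $\PP$ is $\kappa$-strategically closed with $\lambda$-master conditions, then $\kappa$ is supercompact in $\V^\PP$.
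\end{lem}

\begin{proof}
Let $f$ be a Laver function in the ground model $\V_0$. Iterate with Easton support for $\kappa$ stages. At an inaccessible $\delta$ with $f[\delta]\seq V_\delta$, force with $\dot Q$ if $f(\delta)=(\dot Q,\nu)$ and $\dot Q$ names a $\delta$-strategically closed forcing. The other stages are trivial. Let $\V_1=\V_0[G]$ and $\V=\V_1[c]$, and let $g\seq\PP$ be generic.

Given $\eta\ge\kappa$, take $\nu$ much larger than $\eta,\mu,\lambda$ and a suitable $\chi$. Let $j:\V_0\to M_0$ be a $\nu$-supercompactness embedding with $j(f)(\kappa)=(\dot Q,\nu)$, where $\dot Q$ names $\Add(\kappa,\mu)*\dot\PP$. Force over $\V[g]$ with the part of the image iteration above $\kappa$, and then with $j(\Add(\kappa,\mu))$ below $\bigcup j[c]$. This lifts $j$ to an embedding $\V\to M$.

The sets $N=j[H(\chi)^\V]$ and $j[g]$ belong to $M$, and $j[g]$ is generic over $N$. Moreover $N\cap j(\kappa)=\kappa$ and $|N\cap j(\lambda)|\le\lambda$, and $M$ has no inaccessible in $(\kappa,\lambda]$. So $j[g]$ has a lower bound in $j(\PP)$. Force below it and lift $j$ to $\V[g]$. The three forcings used over $\V[g]$ are $(\nu+1)$-strategically closed; see \cite{Cu} for these standard facts. Hence the normal measure on $[\eta]^{<\kappa}$ derived from $j$ lies in $\V[g]$.
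\end{proof}

\section{Tools}\label{s:tools}

Fix a cardinal $\mu=\mu^\kappa>\kappa$ and let $\lambda=(2^\mu)^+$.

\subsection{Amoeba Forcing}

The following forcing does the job of the two amoeba forcings of \cite[6.4, 6.5]{BGS}. Its conditions carry no club, and this matters for avoiding dominating reals.

\begin{dfn}
A \emph{stem} is a sequence $s$ of length less than $\kappa$ such that each $s(\beta)$ is a bounded promise above $\beta$. Let $s^\cup=\bigcup_\beta s(\beta)$, which is a promise by Lemma~\ref{l:prom}. The forcing $\Am$ consists of the pairs $(s,A)$ where $s$ is a stem, $A$ is a promise and $A\on[0,\lh s]\seq s^\cup$. We put $(s',A')\le(s,A)$ if $s'\supseteq s$ and $A'\supseteq A$. The union of the stems in the generic filter is denoted by $x$.
\end{dfn}

\begin{lem}\label{l:am}\
\begin{enumerate}[(a)]
\item If $(s,A)\in\Am$ and $\lh s<\eps<\kappa$, then $(s',A)\in\Am$ for some $s'\supseteq s$ of length $\eps$.
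\item A condition $(s,A)$ is in the generic filter iff $s\seq x$ and $A\seq x^\cup$.
\item $x^\cup$ is a promise, and it contains each ground model promise above some level.
\item The set $\{\beta:x(\beta+1)\ne\emptyset\}$ is $\kappa$-Cohen over the ground model.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), let $s'(\lh s)=A\on(\lh s,\eps]$. The later entries of $s'$ are arbitrary, so applying this to stems of limit length gives (d).

For (b), the forward direction is clear. Suppose $s\seq x$ and $A\seq x^\cup$, and let $(s',A')$ be in the filter with $s'\supseteq s$. The entries of $x$ beyond $s'$ are above $\lh s'$, so $(s',A\cup A')$ is a condition. Thus $(s,A)$ is compatible with every member of the filter.

For (c), use Lemma~\ref{l:prom} and note that $(s,A\cup A'\on(\lh s,\kappa))\le(s,A)$ for every promise $A'$.
\end{proof}

\subsection{The Layered Iteration}

\begin{dis}
We define a ${<}\kappa$-support iteration $\langle\RR_\alpha:\alpha\le\lambda\rangle$. Its $\alpha$-th iterand is a ${<}\kappa$-support product, indexed by the \emph{coordinates of layer $\alpha$}. There are two kinds of coordinates. Amoeba coordinates cover old null sets. Later we discard most of them, and with them we might lose branches through trees. Copy coordinates repair this loss. Given the generic objects on a set $u$ of coordinates, a copy coordinate invents new truth values for $\kappa$ many statements about the others.

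We first fix the vocabulary and then give the recursion. Write $\BB_\alpha$ for the Boolean completion of $\RR_\alpha$, $G_\alpha$ for its generic filter, and $\BB=\BB_\lambda$. Names for subsets of $V_\kappa$ are taken to be functions into the Boolean algebra.
\end{dis}

\begin{dfn}
Let $i$ be a coordinate of layer $\ell(i)=\alpha$. The \emph{atoms at $i$} are the following codes for statements.
\begin{enumerate}[(1)]
\item An \emph{amoeba coordinate} adds an $\Am$-generic $x_i$ over $\V[G_\alpha]$.
\begin{itemize}
\item Its \emph{stem atoms} are the triples $(i,\beta,A)$, where $A$ is a bounded promise above $\beta$. They stand for ``$x_i(\beta)=A$''.
\item Its \emph{promise atoms} are the triples $(i,\dot A,\dot C)$, where $\dot A$ and $\dot C$ are $\BB_\alpha$-names for a promise and for a club disjoint from $S(\dot A)$. They stand for ``$\dot A\seq x_i^\cup$''.
\end{itemize}
\item A \emph{copy coordinate} adds a set $y_i\seq\kappa$. Its atoms are the pairs $(i,\nu)$ with $\nu<\kappa$. They stand for ``$\nu\in y_i$'' and count as stem atoms. The coordinate comes with a \emph{base} $u_i$ of at most $\kappa$ coordinates of lower layers. It also comes with a set $O_i$ of injective sequences $\bar a=\langle a_\nu:\nu<\kappa\rangle$ of atoms of lower layers.
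\end{enumerate}
\end{dfn}

\begin{notation}
Let $X$ be a set of atoms and $u$ a set of coordinates.
\begin{itemize}
\item $\val X$ is the Boolean value of the conjunction of $X$, and $X$ is \emph{consistent} if $\val X\ne0$.
\item $\supp X$ is the set of coordinates at which $X$ has atoms. $X\on\alpha$ is the part of $X$ in layers less than $\alpha$, and $X$ is \emph{below $\alpha$} if $X=X\on\alpha$.
\item $\st_u(X)$ is the set of stem atoms of $X$ at coordinates in $u$.
\item For a copy coordinate $i$, let $X(i)=\{\nu:(i,\nu)\in X\}$. For $w\seq\kappa$, let $\bar a[w]=\{a_\nu:\nu\in w\}$.
\item $u$ is \emph{closed} if $u_i\seq u$ for every copy coordinate $i\in u$.
\item $\BB(u)$ is the complete subalgebra generated by the values of the stem atoms on $u$. The least element of $\BB(u)$ above $c$ is $\pi_u(c)$.
\end{itemize}
Recall that $\pi_u$ preserves joins, and that $\pi_u(c\wedge d)=\pi_u(c)\wedge d$ for $d\in\BB(u)$.
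\end{notation}

\begin{dfn}
Let $0<\eps<\kappa$. By recursion on layers, a set $X$ of atoms is \emph{$\eps$-tight}, or tight of \emph{height} $\eps$, if $|X|<\eps^\dagger$ and the following hold for each $i\in\supp X$.
\begin{enumerate}[(T1)]
\item If $i$ is an amoeba coordinate, the stem atoms of $X$ at $i$ describe exactly a stem $s_i^X$ of length $\eps$. For each promise atom $(i,\dot A,\dot C)\in X$,
\[
\val{X\on\ell(i)}\le\val{\,\eps\in\dot C\text{ and }\dot A\on[0,\eps)\seq(s_i^X)^\cup\,}.
\]
\item If $i$ is a copy coordinate and $\bar a\in O_i$, then $Y=\bar a[X(i)]$ is $\eps$-tight. Moreover $X$ and $Y$ have the same stem atoms on $u_i\cap\supp Y$.
\end{enumerate}
A tight set $X$ is \emph{full} if for each copy coordinate $i\in\supp X$ there is $\bar a\in O_i$ with $\bar a[X(i)]\seq X$.
\end{dfn}

\begin{dfn}
A set $Y$ of atoms \emph{decides} a set $Z$ of atoms if for each $a\in Z$, either $a\in Y$ or $Y\cup\{a\}$ is inconsistent. An injective $\kappa$-sequence $\bar a$ of atoms is \emph{rich over $u$} if:
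\begin{enumerate}[(1)]
\item its range contains all stem atoms on $u$;
\item for every $Z\seq\ran\bar a$ of size less than $\kappa$ and every $\gamma<\kappa$, the values of the tight sets $Y\seq\ran\bar a$ of height above $\gamma$ that decide $Z$ have join $1$.
\end{enumerate}
It \emph{generates} $c$ if $c$ is a join of elements $\val{\bar a[w]}$ with $w\in[\kappa]^{<\kappa}$.
\end{dfn}

\begin{dfn}[The iteration]
At stage $\alpha$ we are given $\BB_\alpha$ and a group $\Sigma_\alpha$ of permutations of the coordinates of layers less than $\alpha$. The group acts on $\BB_\alpha$ and on the atoms below $\alpha$. Let $\Sigma_\alpha(u)$ be the pointwise stabilizer of $u$.

The \emph{types} of layer $\alpha$ are the amoeba type and all pairs $(u,O)$ of the following form. The set $u$ is a closed set of at most $\kappa$ coordinates of layers less than $\alpha$. The set $O$ is the $\Sigma_\alpha(u)$-orbit of a sequence of atoms below $\alpha$ that is rich over $u$. Layer $\alpha$ has $\kappa^+$ coordinates of each type.

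The factor at a coordinate of amoeba type is $\Am^{\V[G_\alpha]}$. A coordinate $i$ of type $(u,O)$ is a copy coordinate with $u_i=u$ and $O_i=O$. Its factor is
\[
\CC_i=\{w\in[\kappa]^{<\kappa}:\pi_u\val{\bar a[w]}\in G_\alpha\},\qquad \bar a\in O,
\]
ordered by reverse inclusion, and $y_i$ is the union of the generic filter. Since $\Sigma_\alpha(u)$ fixes $\BB(u)$ pointwise, $\CC_i$ does not depend on the choice of $\bar a$.

The group $\Sigma_\alpha$ acts on the types of layer $\alpha$, fixing the amoeba type. The group $\Sigma_{\alpha+1}$ consists of all extensions of elements $\sigma\in\Sigma_\alpha$ that map the coordinates of each type $\tau$ onto those of type $\sigma\tau$. At a limit, we take the permutations all of whose restrictions lie in the earlier groups. A permutation carries the factor at $i$ to the factor at $\sigma(i)$, and so induces an automorphism of the iteration. It acts on atoms by moving their coordinates and names.
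\end{dfn}

By induction, these actions commute with $\val{\cdot}$ and preserve tightness, fullness and richness. In particular it suffices to check (T2) for one $\bar a\in O_i$. We write $\Sigma(u)$ for $\Sigma_\lambda(u)$. Bases are closed, so any $\kappa$ coordinates lie in a closed set of size at most $\kappa$.

Theorem~\ref{t:dense} below is proved by induction along with the construction. Thus, when we deal with layer $\alpha$, we may assume that $\BB_\alpha$ adds no sequences of length less than $\kappa$.

\begin{lem}\label{l:copy}
Let $i$ be a copy coordinate of layer $\alpha$, let $u=u_i$, and let $\bar a\in O_i$. The following hold over $\V[G_\alpha]$.
\begin{enumerate}[(a)]
\item If $\mathcal W\in\V$ is a subset of $[\kappa]^{<\kappa}$ and $c=\bigvee_{w\in\mathcal W}\val{\bar a[w]}\in\BB(u)\cap G_\alpha$, then $y_i$ includes a member of $\mathcal W$.
\item For $Z\seq\ran\bar a$ of size less than $\kappa$ and $\gamma<\kappa$, there are densely many $w\in\CC_i$ such that $\bar a[w]$ decides $Z$ and is tight of height above $\gamma$.
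\item A set $w\in[\kappa]^{<\kappa}$ is in the generic filter iff $w\seq y_i$.
\item Let $w\in\CC_i$, and suppose $\bar a[w]$ decides a stem atom $a_\nu$ on $u$. Then $a_\nu$ is true iff $\nu\in w$. Hence $a_\nu$ is true iff $\nu\in y_i$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $w_0\in\CC_i$ we have
\[
\bigvee_{w\in\mathcal W}\pi_u\val{\bar a[w_0\cup w]}=\pi_u\val{\bar a[w_0]}\wedge c\in G_\alpha .
\]
So $w_0\cup w\in\CC_i$ for some $w\in\mathcal W$.

(b) Apply this computation, with $c=1$, to the tight sets of height above $\gamma$ that decide $Z\cup\bar a[w_0]$. The resulting $w$ includes $w_0$, because $\bar a[w_0\cup w]$ is consistent.

(c) Suppose $w\seq y_i$, and take $w'$ in the filter such that $\bar a[w']$ decides $\bar a[w]$. If $\nu\in w\setminus w'$, no extension of $w'$ contains $\nu$, which is impossible. So $w\seq w'$. The converse is trivial.

(d) The element $\pi_u\val{\bar a[w]}\in G_\alpha$ is below $\val{a_\nu}$ if $\nu\in w$, and is disjoint from it otherwise.
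\end{proof}

Call a set $Z$ of fewer than $\kappa$ atoms of layer $\alpha$ \emph{legal} in $\V[G_\alpha]$ if it describes a condition $p_Z$ of the product. This means that $Z(i)\in\CC_i$ at each copy coordinate $i\in\supp Z$. At each amoeba coordinate $i\in\supp Z$, the stem atoms must describe a stem $s$ with $(s,A)\in\Am$, where $A$ is the union of the promises named by $Z$ at $i$.

\begin{lem}\label{l:legal}\
\begin{enumerate}[(a)]
\item For legal $Z$, the condition $p_Z$ is in the generic filter iff all atoms of $Z$ are true.
\item If a condition of the product forces fewer than $\kappa$ given atoms, it has an extension $p_Z$ with $Z$ containing these atoms.
\item If $X$ is full and tight, then $\val{X\on\alpha}$ forces that the atoms of $X$ of layer $\alpha$ form a legal set.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from Lemmas~\ref{l:am}(b) and~\ref{l:copy}(c).

For (b), use Lemma~\ref{l:copy}(b) at copy coordinates. At an amoeba coordinate, lengthen the stem beyond the positions and the number of the given atoms. Each promise forced into $x_i^\cup$ is then covered by the stem up to its length, and Lemma~\ref{l:prom}(b) lets us add all of them to the condition.

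For (c), use (T1) and Lemma~\ref{l:prom}(b) at amoeba coordinates, noting that $\eps\in\dot C$ implies $\eps\notin S(\dot A)$. At a copy coordinate $i$, fullness gives $\val{X\on\alpha}\le\pi_{u_i}\val{\bar a[X(i)]}$.
\end{proof}

\subsection{Closure and Chain Condition}

\begin{lem}\label{l:move}
Let $u,J,J'$ be sets of at most $\kappa$ coordinates, with $u$ closed. Then some $\sigma\in\Sigma(u)$ maps $J\setminus u$ outside $J'$.
\end{lem}

\begin{proof}
Define $\sigma$ layer by layer. If a coordinate in $u$ has type $\tau$, then $\tau$ is the amoeba type or has its base inside $u$. In both cases the part of $\sigma$ already defined fixes $\tau$. Each type has $\kappa^+$ coordinates, so we can choose the required bijections to fix $u$ and to send $J\setminus u$ outside $J'$.
\end{proof}

Two tight sets \emph{agree} if they have the same stem atoms at every coordinate common to their supports.

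\begin{lem}\label{l:union}\
\begin{enumerate}[(a)]
\item A union of fewer than $\eps^\dagger$ pairwise agreeing $\eps$-tight sets is $\eps$-tight.
\item Let $X_k$ be $\eps_k$-tight for $k$ in a directed set, where $X_k$ and $\eps_k$ weakly increase with $k$. If $\eps=\sup_k\eps_k<\kappa$ and $X=\bigcup_kX_k$ has size less than $\eps^\dagger$, then $X$ is $\eps$-tight.
\item Let $X$ be $\eps$-tight and let $J$ be a set of at most $\kappa$ coordinates. There is a full $\eps$-tight $X^+\supseteq X$ with the same stem atoms as $X$ on $J\cup\supp X$. If $X$ is below $\alpha$, so is $X^+$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Passing to the union changes no stem, and it can only decrease the left side of the inequality in (T1).

(b) We use induction on an $\alpha$ such that $X$ is below $\alpha$. For a promise atom $(i,\dot A,\dot C)\in X$, the value $\val{X\on\ell(i)}$ forces $\eps_k\in\dot C$ for all large $k$. Hence it forces $\eps\in\dot C$. The covering requirement passes to the union. For (T2), apply the induction hypothesis to the sets $\bar a[X_k(i)]$. Equality of stem atoms also passes to the union.

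(c) Go through the copy coordinates $i\in\supp X$. By Lemma~\ref{l:move}, choose $\bar a\in O_i$ so that, outside $u_i$, the support of $Y_i=\bar a[X(i)]$ avoids $J$, $\supp X$ and the supports of the earlier sets $Y_{i'}$. By (T2), the sets $X$ and $Y_i$ all agree with each other. So their union is $\eps$-tight by (a). Repeat this $\omega$ times and use (b).
\end{proof}

Let $\TT_\alpha$ be the set of pairs $(X,\eps)$ such that $X$ is $\eps$-tight and below $\alpha$. Put $(X',\eps')<(X,\eps)$ if $X'\supseteq X$ and $\eps'>\eps$. A strictly decreasing sequence of length less than $\kappa$ has length at most the supremum of its heights, when that length is a limit. So Lemma~\ref{l:union}(b) applies to it, and $\TT_\alpha$ is $\kappa$-closed.

\begin{thm}\label{t:dense}
Let $\alpha\le\lambda$.
\begin{enumerate}[(a)]
\item Every tight set below $\alpha$ is consistent.
\item Let $X_*$ be a set of fewer than $\kappa$ atoms below $\alpha$, let $0\ne c\le\val{X_*}$ in $\BB_\alpha$, and let $\gamma<\kappa$. There is a tight $X\supseteq X_*$ below $\alpha$, of height above $\gamma$, with $\val X\le c$.
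\item The map $(X,\eps)\mapsto\val X$ is a dense embedding of $\TT_\alpha$ into $\BB_\alpha\setminus\{0\}$, and $\TT_\alpha$ is $\kappa$-closed and $\kappa^+$-c.c.
\end{enumerate}
\end{thm}

\begin{proof}
We use induction on $\alpha$.

(a) By Lemma~\ref{l:union}(c) we may assume that $X$ is full. At each layer $\beta$, let $p(\beta)$ name the condition described by the atoms of $X$ in that layer. By Lemma~\ref{l:legal}(a),(c) and induction on $\beta$, the restriction $p\on\beta$ is a condition below $\val{X\on\beta}$.

(b) The case $\alpha=0$ is trivial. If $\cf(\alpha)\ge\kappa$, then $\RR_\alpha$ is a direct limit and the induction hypothesis applies.

\underline{Limit $\alpha$ with $\cf(\alpha)<\kappa$.} Take $p\in\RR_\alpha$ below $c$, and a continuous cofinal sequence $\langle\alpha_\zeta:\zeta<\cf(\alpha)\rangle$. Build an increasing chain of tight sets $X_\zeta\supseteq X_*\on\alpha_\zeta$ below $\alpha_\zeta$, with increasing heights above $\gamma$, such that $\val{X_\zeta}\le p\on\alpha_\zeta$. At successor steps, apply the induction hypothesis to the nonzero element $\val{X_\zeta}\wedge p\on\alpha_{\zeta+1}$. At limit steps and at the end, take unions.

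\underline{Successor $\alpha=\beta+1$.} Take $(c_0,\dot p)\le c$, and work in $\V[G_\beta]$ with $c_0\in G_\beta$. By Lemma~\ref{l:legal}(b), choose a legal $Z_0$ with $p_{Z_0}\le p$ that contains the atoms of $X_*$ of layer $\beta$. Fix $\bar a^i\in O_i$ for each copy coordinate $i\in\supp Z_0$. We alternately choose increasing sets $X_n$ and $Z_{n+1}$, for $n<\omega$, as follows.
\begin{enumerate}[(i)]
\item $X_n$ is a tight set of true atoms below $\beta$. It contains $X_*\on\beta$ and each set $\st_{u_i}(\bar a^i[Z_n(i)])$.
\item $\val{X_n}\le c_0$ forces that $Z_n$ is legal and that $p_{Z_n}\le\dot p$. For each club name $\dot C$ in $Z_0$, it decides an element of $\dot C$ above the lengths of the stems in $Z_n$.
\item $Z_{n+1}$ is legal, and has the same support and the same promise atoms as $Z_0$. For each copy coordinate $i$ in this support, $\bar a^i[Z_{n+1}(i)]$ is tight and contains $\st_{u_i}(X_n)$.
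\end{enumerate}
Clauses (i) and (ii) can be met by the induction hypothesis and Lemma~\ref{l:copy}(d). Clause (iii) can be met by Lemmas~\ref{l:am}(a) and~\ref{l:copy}(b),(d). Choose each new height and stem length above $\gamma$, and above all heights, lengths, cardinalities and decided ordinals from the previous steps. Then all these sequences have a common supremum $\eps$.

The set $X=\bigcup_n(X_n\cup Z_n)$ is in $\V$. By Lemma~\ref{l:union}(b), the sets $X\on\beta$ and $\bar a^i[X(i)]$ are $\eps$-tight. At layer $\beta$, (T1) follows from (ii), and (T2) follows from (i) and (iii). Finally $\val X\le(c_0,\dot p)$ by (ii) and Lemma~\ref{l:legal}(a).

(c) By (a) and (b), only the chain condition remains. Among $\kappa^+$ tight sets we find $\kappa^+$ of the same height whose supports form a $\Delta$-system. There are only $\kappa$ stem atoms at each coordinate, so two of these sets agree. They are compatible by Lemma~\ref{l:union}(a) and parts (a) and (b).
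\end{proof}

\begin{cor}\label{c:basic}\
\begin{enumerate}[(a)]
\item $|\BB_\alpha|\le2^\mu$ for $\alpha<\lambda$, and there are $\lambda$ atoms in all. If $\cf(\gamma)>\kappa$, then $\BB_\gamma=\bigcup_{\beta<\gamma}\BB_\beta$.
\item Every element of $\BB(u)$ lies in $\BB(v)$ for some $v\in[u]^{\le\kappa}$. If $|u|\le\mu$, then $|\BB(u)|\le\mu$.
\item Given $u$ with $|u|\le\kappa$ and at most $\kappa$ elements of $\BB$, some sequence is rich over $u$ and generates each of these elements.
\item Every $\BB(u)$, as well as $\BB$, is $\kappa$-strategically closed.
\item $\BB$ has $\lambda$-master conditions.
\end{enumerate}
\end{cor}

\begin{proof}
Parts (a) and (b) follow from the chain condition by counting.

For (c), the tight sets of large height that decide a given small $Z$ are dense, by distributivity and Theorem~\ref{t:dense}(b). So at most $\kappa$ of them have join $1$. Likewise each element of $\BB$ is the join of the values of at most $\kappa$ tight sets. Now close off in $\kappa$ steps.

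For (d), the first player keeps a decreasing sequence in $\TT_\lambda$ whose values lie below the opponent's moves, and plays the projections of these values.

For (e), let $h$ be generic over $N$, and let $b=N\cap\kappa$. The pairs $(X,\eps)\in\TT_\lambda\cap N$ with $\val X\in h$ form a directed family, whose heights are cofinal in $b$. The union of these sets consists of atoms from $N$, so it has size less than $b^\dagger$. It is $b$-tight, and its value is a lower bound for $h$.
\end{proof}

\subsection{Amalgamation}

The next lemma says that a tight set $X$ restricts the stems on $u$, up to a weakly compact level, only through a strategy. This strategy issues a promise at each amoeba coordinate after seeing the stems in the earlier layers.

\begin{lem}\label{l:game}
Let $u$ be closed with $|u|\le\kappa$. Let $\eps<b<\kappa$ with $b$ weakly compact. Let $X$ be $\eps$-tight, and let $z=\st_u(X)$. Let $\mathcal Q$ be a family of fewer than $b^\dagger$ many $b$-tight sets, each containing $z$.

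Then there is a function $\Psi$, whose values are promises above $\eps$ contained in $2^{<b}$, with the following property. If $Q\in\mathcal Q$ satisfies
\begin{equation}\label{e:obey}
\Psi\bigl(i,\st_u(Q\on\ell(i))\bigr)\seq(s_i^Q)^\cup
\end{equation}
for every amoeba coordinate $i\in\supp z$, then $\pi_u\val X\wedge\pi_u\val Q\ne0$.
\end{lem}

\begin{proof}
By Lemmas~\ref{l:union}(c) and~\ref{l:move}, we may assume that $X$ and the members of $\mathcal Q$ are full, with supports that are pairwise disjoint outside $u$. Indeed, these replacements leave $\st_u$ unchanged and can only decrease the projections. Let $\Gamma$ consist of $\lambda$ and the layers occurring in these supports, so $|\Gamma|<b^\dagger$.

Write $Q\sim_\alpha Q'$ if $\st_u(Q\on\alpha)=\st_u(Q'\on\alpha)$. Say that $Q$ \emph{obeys below $\alpha$} if \eqref{e:obey} holds at all the relevant $i$ with $\ell(i)<\alpha$. This depends only on the $\sim_\alpha$-class of $Q$.

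We proceed by recursion on $\alpha\in\Gamma$. For each $Q$ that obeys below $\alpha$, we choose a tight set $R_\alpha^Q$ below $\alpha$, depending only on the $\sim_\alpha$-class of $Q$, such that:
\begin{enumerate}[(1)]
\item $R^Q_\alpha$ contains $X\on\alpha$, every $Q'\on\alpha$ with $Q'\sim_\alpha Q$, and every $R^Q_\beta$ with $\beta\in\Gamma\cap\alpha$. Its height exceeds the heights of these $R_\beta^Q$.
\item For each amoeba coordinate $i\in\supp z$ of layer $\alpha$, the value $\val{R_\alpha^Q}$ decides $\dot A_i\on(\eps,b)$. Here $\dot A_i$ is the union of the promises named by $X$ at $i$.
\end{enumerate}
The set decided in (2) is a promise by Lemma~\ref{l:prom}(b), and we define $\Psi(i,\st_u(Q\on\alpha))$ to be this set. All other values of $\Psi$ are empty.

By Theorem~\ref{t:dense}(b), the recursion continues provided that the union $Y$ of the sets listed in (1) is consistent. If $\Gamma\cap\alpha$ has no maximum, then $Y$ is empty or is the union of the chain $\langle R^Q_\beta:\beta\in\Gamma\cap\alpha\rangle$. In that case $Y$ is tight, hence consistent.

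Suppose instead that $\beta=\max(\Gamma\cap\alpha)$. Then $Y=R_\beta^Q\cup Z$, where $Z$ consists of the atoms of layer $\beta$ from $X$ and from the sets $Q'\sim_\alpha Q$. It suffices to show that $\val{R^Q_\beta}$ forces $Z$ to be legal. By Lemma~\ref{l:legal}(c), it forces the contribution of each single set to be legal. We check each coordinate $i\in\supp Z$.
\begin{itemize}
\item If $i\notin u$, only one of the sets contributes at $i$.
\item If $i\in u$ is a copy coordinate, then $Z(i)=Q(i)$.
\item If $i\in u$ is an amoeba coordinate, the stem described by $Z$ is $s=s_i^Q$, of length $b$. The promises of the sets $Q'$ are covered by $s^\cup$ on $[0,b]$, by (T1). The promises of $X$ are covered on $[0,\eps]$ by (T1), and on $(\eps,b)$ by \eqref{e:obey}. They are empty at level $b$, \emph{because $b$ is weakly compact}. Above $b$ we have fewer than $b^\dagger$ promises, so Lemma~\ref{l:prom}(b) applies.
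\end{itemize}
This completes the recursion. If $Q$ obeys below $\lambda$, then $X\cup Q\seq R^Q_\lambda$ is consistent, and the conclusion follows.
\end{proof}

\section{A Smaller Algebra}\label{s:small}

In this section $\theta$ is regular with $\kappa<\theta\le\mu$, and we assume:
\begin{equation}\tag{H}
\BB\text{ forces that $\kappa$ is $\Pi^2_1$-indescribable.}
\end{equation}

\subsection{Selecting the Coordinates}

\begin{dfn}
Let $E\seq\lambda$ be a club. A closed set $U$ of at most $\mu$ coordinates is \emph{$E$-suitable} if the following hold.
\begin{enumerate}[(U1)]
\item The amoeba coordinates in $U$ can be listed as $\langle i_\xi:\xi<\theta\rangle$ so that the layers $\gamma_\xi=\ell(i_\xi)$ increase, lie in $E$, have cofinality $\kappa^+$, and are cofinal in the layers of $U$.
\item For each $c\in\BB(U)$ there is a copy coordinate $i\in U$ such that $c\in\BB(u_i)$ and the members of $O_i$ generate $c$.
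\item Let $\dot T$ be a $\BB(U)$-name for a subtree of $2^{<\kappa}$ of height $\kappa$. Then there are a copy coordinate $i\in U$, a sequence $\bar a\in O_i$ and a $\BB$-name $\dot f$ for a cofinal branch of $\dot T$ such that, for all $s\in2^{<\kappa}$, we have $\val{s\in\dot T}\in\BB(u_i)$ and $\bar a$ generates $\val{s\seq\dot f}$.
\end{enumerate}
\end{dfn}

\begin{lem}
For every club $E\seq\lambda$ there is an $E$-suitable set.
\end{lem}

\begin{proof}
Build a continuous increasing chain $\langle U_\xi:\xi<\theta\rangle$ of closed sets of size at most $\mu$, with $U_0=\emptyset$. The algebra $\BB(U_\xi)$ gives rise to at most $\mu$ instances of (U2) and (U3). Branches exist in $\V^\BB$ by (H). So by Corollary~\ref{c:basic}(b),(c), each instance is met by a copy coordinate with base inside $U_\xi$, at any sufficiently high layer. Choose $\gamma_\xi\in E$ of cofinality $\kappa^+$, above the layers of $U_\xi$ and high enough for all instances. To form $U_{\xi+1}$, add these copy coordinates and one amoeba coordinate, all of layer $\gamma_\xi$. Since $\cf(\theta)>\kappa$, every instance for the union appears at some stage.
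\end{proof}

Let $\mathbf R$ be the tuple of all objects constructed in Section~\ref{s:tools}, and let $\chi$ be large and regular. For every set $U$ that is suitable for some club, fix $K_U\prec(H(\chi),\in,\mathbf R,U)$ of size $\mu$ with $\mu+1\seq K_U$.

\begin{lem}\label{l:select}
There is a suitable set $U$ such that for every club $E\seq\lambda$, some $E$-suitable $U'$ satisfies $K_U\cong K_{U'}$.
\end{lem}

\begin{proof}
The structures $K_U$ have at most $2^\mu<\lambda$ isomorphism types. If the lemma fails, choose for each type a club $E$ such that no $E$-suitable set realizes it. A set that is suitable for the intersection of these clubs realizes no type, which is absurd.
\end{proof}

Fix such a $U$ from now on, and let $K=K_U$. Since $\mu^\kappa=\mu$, the model $K$ includes $V_\kappa$ and $[U]^{\le\kappa}$. It also contains every set of at most $\kappa$ stem atoms on $U$, and every $\BB(U)$-name for a subset of $\kappa$. An isomorphism $e:K\to K_{U'}$ is elementary as a map into $(H(\chi),\in,\mathbf R)$. It fixes $V_\kappa$ pointwise, and hence fixes every subset of $V_\kappa$ that belongs to $K$.

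\subsection{No Dominating Reals}

\begin{thm}\label{t:good}
Let $\dot D$ be a $\BB(U)$-name for a club of $\kappa$. There is a family $\mathcal Z\in\V$ of at most $\kappa$ unbounded subsets of $\kappa$ with the following property. If $C\in\V$ is a club and $Z\not\seq^*C$ for all $Z\in\mathcal Z$, then it is forced that $\dot D\not\seq^*C$.
\end{thm}

\begin{proof}
Choose a closed $u\seq U$ of size at most $\kappa$ such that $\dot D$ is a $\BB(u)$-name. Consider the pairs $(\eps,z)$ such that $z=\st_u(X)$ for some $\eps$-tight $X$. There are at most $\kappa$ of them. For each pair let
\[
Z_{\eps,z}=\{b<\kappa:\text{no $\eps$-tight $X$ with $\st_u(X)=z$ forces }b\notin\dot D\}.
\]
It suffices to prove that each $Z_{\eps,z}$ is unbounded. Indeed, suppose some condition forces $\dot D\setminus\beta\seq C$. We may take it to be $\val X$ for an $\eps$-tight set $X$, and then $Z_{\eps,\st_u(X)}\setminus\beta\seq C$.

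Fix $(\eps,z)$. Choose the following objects in $K$:
\begin{itemize}
\item an $\eps$-tight set $X_0$ with $\st_u(X_0)=z$;
\item a list $\langle j_\eta:\eta<\rho\rangle$ of the amoeba coordinates in $\supp z$, where $\rho<\eps^\dagger$;
\item a sequence $\bar a$ that is rich over $u$ and generates every $\val{\delta\in\dot D}$.
\end{itemize}
From them define these subsets of $V_\kappa$:
\begin{align*}
w_0&=\{\nu:a_\nu\in z\},\\
L_\eta&=\{\nu:a_\nu\text{ is a stem atom on $u$ of layer less than }\ell(j_\eta)\},\\
F_\eta(\nu)&=A\text{ if $a_\nu=(j_\eta,\beta,A)$ is a stem atom, and }F_\eta(\nu)=\emptyset\text{ otherwise},\\
P&=\{(w,\eps',\delta):\bar a[w]\text{ is $\eps'$-tight and }\val{\bar a[w]}\le\val{\delta\in\dot D}\}.
\end{align*}
Let $b\le\kappa$ be inaccessible. A \emph{$b$-thread} is a set $y$ with $w_0\seq y\seq b$ such that for each $\beta<b$ there is $(w,\eps',\delta)\in P\cap V_b$ with $y\cap\beta\seq w\seq y$ and $\eps',\delta>\beta$. Consider the following statement.
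\begin{itemize}
\item[$(*)_b$] For every function $\Phi$ from $\rho\times\mathcal P(b)$ to the promises above $\eps$ contained in $2^{<b}$, there is a $b$-thread $y$ such that
\[
\Phi(\eta,y\cap L_\eta)\seq\bigcup_{\nu\in y}F_\eta(\nu)\quad\text{for all }\eta<\rho.
\]
\end{itemize}

\underline{Step 1: some condition of $\BB$ forces $(*)_\kappa$.}
Otherwise there is a name $\dot\Phi$ that is forced to be a counterexample. By Corollary~\ref{c:basic}(a), there is a club $E\seq\lambda$ such that every $\gamma\in E$ of cofinality $\kappa^+$ has the following closure property. For each $\eta<\rho$ and each $\BB_\gamma$-name $\dot t$ for a subset of $\kappa$, there are $\BB_\gamma$-names $\dot A,\dot C$ such that it is forced that $\dot A=\dot\Phi(\eta,\dot t)$ and that $\dot C$ is a club disjoint from $S(\dot A)$. As $\dot A$ is above $\eps$, we may require $\eps\in\dot C$.

By Lemma~\ref{l:select}, take an $E$-suitable $U'$ and an isomorphism $e:K\to K_{U'}$. The sets $w_0,L_\eta,F_\eta,P$ are fixed by $e$. So they also satisfy the definitions above with $e(\bar a),e(u),e(z),e(j_\eta),e(\dot D)$ in place of the original objects. Let $\dot y$ name the set
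\[
\{\nu<\kappa:\text{the atom }e(a_\nu)\text{ is true}\}.
\]
Since $e(j_\eta)$ is an amoeba coordinate in $U'$, its layer $\gamma$ lies in $E$ and has cofinality $\kappa^+$. Moreover $\dot y\cap L_\eta$ has a $\BB_\gamma$-name. Hence there is a promise atom $(e(j_\eta),\dot A_\eta,\dot C_\eta)$ such that $\dot A_\eta=\dot\Phi(\eta,\dot y\cap L_\eta)$ and $\eps\in\dot C_\eta$ are forced.

Add these $\rho$ atoms to $e(X_0)$. The new promises are above $\eps$, so the resulting set is still $\eps$-tight, hence consistent. Force below its value. Then $w_0\seq y$, and for each $\eta<\rho$,
\[
\Phi(\eta,y\cap L_\eta)\seq x_{e(j_\eta)}^\cup=\bigcup_{\nu\in y}F_\eta(\nu).
\]
We check that $y$ is a $\kappa$-thread. Given $\beta<\kappa$, pick $\delta>\beta$ in the club named by $e(\dot D)$. Some $w_1\seq y$ of size less than $\kappa$ satisfies $\val{e(\bar a)[w_1]}\le\val{\delta\in e(\dot D)}$. By richness there is $w\seq y$ such that $e(\bar a)[w]$ is tight of height above $\beta$ and decides $e(\bar a)[\beta\cup w_1]$. Then $w\supseteq(y\cap\beta)\cup w_1$, as required. So $\Phi$ is not a counterexample, a contradiction.

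\underline{Step 2: $(*)_b$ holds in $\V$ for unboundedly many weakly compact $b<\kappa$.}
Pass to an extension by $\BB$ in which $(*)_\kappa$ holds. The statement ``$(*)_\kappa$ holds and $\kappa$ is weakly compact'' is $\Pi^2_1$ over $V_\kappa$ with the above sets as predicates. By (H), it reflects to unboundedly many $b<\kappa$. The forcing does not change $V_\kappa$, so the reflected statements hold in $\V$.

\underline{Step 3: each such $b>\eps$ belongs to $Z_{\eps,z}$.}
Let $X$ be any $\eps$-tight set with $\st_u(X)=z$. For a $b$-thread $y$, the set $Q_y=\bar a[y]$ contains $z$, and it is $b$-tight by Lemma~\ref{l:union}(b). Its value forces that $\dot D\cap b$ is unbounded in $b$, so
\[
\pi_u\val{Q_y}\le\val{b\in\dot D}.
\]
There are at most $2^b<b^\dagger$ threads. Apply Lemma~\ref{l:game} to $X$ and the family of all $Q_y$, obtaining $\Psi$. Put $\Phi(\eta,t)=\Psi(j_\eta,\bar a[t])$. The thread $y$ given by $(*)_b$ is such that $Q_y$ satisfies \eqref{e:obey}. Hence $\pi_u\val X$ is compatible with $\val{b\in\dot D}\in\BB(u)$. So $X$ does not force $b\notin\dot D$.
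\end{proof}

\subsection{Preserving Large Cardinals}

\begin{lem}\label{l:wc}
$\BB(U)$ forces that $\kappa$ is weakly compact.
\end{lem}

\begin{proof}
Since $\kappa$ remains inaccessible, it suffices to find a cofinal branch through each subtree $\dot T$ of $2^{<\kappa}$ of height $\kappa$. Take $i,\bar a,\dot f$ as in (U3). The set
\[
B=\{s\in2^{<\kappa}:\val{\bar a[w]}\le\val{s\seq\dot f}\text{ for some }w\in[y_i]^{<\kappa}\}
\]
lies in the extension by $\BB(U)$. By Lemma~\ref{l:copy}(a) with $c=1$, it meets every level. By Lemma~\ref{l:copy}(c), every $w\in[y_i]^{<\kappa}$ is in $\CC_i$. So any two witnesses have a consistent union, and $B$ is a chain. Finally, if $w$ witnesses $s\in B$, then $\pi_{u_i}\val{\bar a[w]}\le\val{s\in\dot T}$. The left side is in the generic filter, so $s\in T$.
\end{proof}

\begin{lem}\label{l:master}
$\BB(U)$ has $\lambda$-master conditions.
\end{lem}

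\begin{proof}
Let $N$ contain $\mathbf R$ and $U$, with $b=N\cap\kappa$ and $|N\cap\lambda|<b^\dagger$. Let $h\seq\BB(U)\cap N$ be generic over $N$. For each copy coordinate $i\in U\cap N$, choose $\bar a^i\in O_i\cap N$, and let
\[
w_i=\{\nu<b:\val{\nu\in y_i}\in h\},\qquad Y_i=\bar a^i[w_i].
\]
The Boolean values of statements about $y_i$ and the stem atoms on $u_i$ lie in $\BB(U)$. Thus the genericity of $h$ and Lemma~\ref{l:copy} give the following.
\begin{enumerate}[(1)]
\item By part (b), $Y_i$ is a directed union of tight sets in $N$ whose heights are cofinal in $b$. So $Y_i$ is $b$-tight.
\item By part (d), $\st_{u_i}(Y_i)$ is the set of stem atoms on $u_i$ that lie in $N$ and whose values lie in $h$.
\item By part (a), if $c\in h\cap\BB(u_i)$ is generated by $\bar a^i$, then $\val{Y_i}\le c$.
\end{enumerate}
Using Lemma~\ref{l:move}, successively choose $\sigma_i\in\Sigma(u_i)$ so that, outside $u_i$, the support of $\sigma_iY_i$ avoids the earlier supports and all bases $u_{i'}$ with $i'\in U\cap N$. A coordinate common to $\sigma_iY_i$ and $\sigma_{i'}Y_{i'}$ then lies in $u_i\cap u_{i'}$. So these sets agree by (2), and their union $Y$ is $b$-tight.

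Given $c\in h$, choose $i\in N$ as in (U2). By (3), $\val Y\le\sigma_i\val{Y_i}\le\sigma_i(c)=c$. Therefore $\pi_U\val Y$ is a nonzero lower bound for $h$.
\end{proof}

\section{ZFC-Results}\label{s:zfc}

\subsection{Nowhere Stationary Sets and Clubs}

\begin{dis}
The proof of Lemma~\ref{l:game} depends on promises being empty at weakly compact levels. This is no accident. The next theorem, applied to the set of all inaccessibles below a Mahlo $\kappa$, shows that the additivity of the full nowhere stationary ideal never exceeds $\bk$. For non-reflecting $T$ the theorem is contained in \cite[5.2.8, 5.2.10]{BGS}. Our use of the revised GCH theorem is modelled on \cite[3.3.16]{BGS}.
\end{dis}

\begin{thm}\label{t:zfc}
Let $T\seq\kappa$ be a stationary set of inaccessibles. Suppose that $T$ contains every $\delta<\kappa$ of uncountable cofinality such that $T\cap\delta$ is stationary in $\delta$. Let $\nst_T$ be the family of nowhere stationary subsets of $T$, ordered by $\seq^*$. Then
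\[
\add(\nst_T)\le\bk\qquad\text{and}\qquad\dk\le\cof(\nst_T).
\]
\end{thm}

\begin{proof}
For a club $E$ containing $0$, let $T(E)$ be the set of elements of $T\cap E$ that are not accumulation points of $E$. Then $T(E)\in\nst_T$. Given another club $D$, define a club $E^D\supseteq E$ by adding points to each interval $(a,c)$ between consecutive elements of $E$, as follows.
\begin{itemize}
\item If $c$ is a successor, add its predecessor.
\item If $c\in T$, add $\sup(D\cap c)$, provided that it lies in $(a,c)$.
\item If $c\notin T$ is a limit, add a closed unbounded subset of $(a,c)$ that is disjoint from $T$.
\end{itemize}
For $\delta\in T\setminus E$, inspection of the three cases gives:
\begin{enumerate}[(1)]
\item If $\delta\in E^D$, then $\delta\in T(E^D)$.
\item If $\delta\in D$ and $\delta>\sup(D\cap T(E))$, then $\min(E^D\setminus\delta)<\min(E\setminus\delta)$.
\end{enumerate}

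Let $\vartheta<\beth_\omega$ be infinite and regular, and let $C$ be a club. Put $E_0=C\cup\{0\}$. For $\zeta<\vartheta$, let $D_\zeta$ be any club having bounded intersection with $\bigcup_{\eta\le\zeta}T(E_\eta)\in\nst_T$, and put $E_{\zeta+1}=E_\zeta^{D_\zeta}$. At limit stages take the closure of the union. We claim:
\begin{equation}\label{e:descent}
\text{every sufficiently large $\delta\in T\setminus C$ lies in $D_\zeta$ for only boundedly many }\zeta<\vartheta.
\end{equation}
Take $\delta$ above all these bounded intersections. Suppose first that $\delta$ belongs to some $E_\zeta$. The least such $\zeta$ is a successor, since $\cf(\delta)>\vartheta$. By (1), $\delta\in T(E_\zeta)$, so $\delta\notin D_\eta$ for $\eta\ge\zeta$. Suppose next that $\delta$ belongs to no $E_\zeta$. The ordinals $\min(E_\zeta\setminus\delta)$ never increase, and by (2) they drop whenever $\delta\in D_\zeta$. This can happen only finitely often, which proves \eqref{e:descent}.

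Now take fewer than $\add(\nst_T)$ clubs $C$. Run the construction for all of them simultaneously, with $\vartheta=\omega$ and with common clubs $D_n$. By \eqref{e:descent}, the closure of $T\cap\bigcap_nD_n$ is a club almost contained in each $C$. This gives the first inequality.

For the second, let $\nu=\max(\kappa,\cof(\nst_T))$. Fix a family $\mathcal D$ of $\nu$ clubs such that each member of $\nst_T$ has bounded intersection with one of them. The revised GCH theorem \cite{Sh460} gives an infinite regular $\vartheta<\beth_\omega$ and a family $\mathcal F\seq[\mathcal D]^\vartheta$ of size $\nu$, such that every subset of $\mathcal D$ of size at most $\vartheta$ is covered by fewer than $\vartheta$ members of $\mathcal F$.

Given $C$, run the construction with all $D_\zeta\in\mathcal D$. Some $F\in\mathcal F$ contains $D_\zeta$ for unboundedly many $\zeta$. By \eqref{e:descent}, the closure of $T\cap\bigcap F$ is almost contained in $C$. So $\dk\le\nu$, and $\nu=\cof(\nst_T)$ because $\dk>\kappa$.
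\end{proof}

\begin{cor}
Suppose that some stationary subset of $\Spr$ reflects only at points of $\Spr$. Then
\[
\add(\QQ_\kappa)\le\add(\Cohen_\kappa)\qquad\text{and}\qquad\cof(\Cohen_\kappa)\le\cof(\QQ_\kappa).
\]
In particular, this holds if $\kappa$ is Mahlo and the inaccessibles outside $\Spr$ form a nonstationary subset of $\kappa$.
\end{cor}

\begin{proof}
Let $T\seq\Spr$ be the union of the given set and its set of reflection points. Then Theorem~\ref{t:zfc} applies to $T$. Intersecting with $T$ shows that $\add(\nst^{\mathrm{pr}}_\kappa)\le\add(\nst_T)$ and $\cof(\nst_T)\le\cof(\nst^{\mathrm{pr}}_\kappa)$. By Fact~\ref{f:null}(4), $\add(\QQ_\kappa)\le\bk$ and $\dk\le\cof(\QQ_\kappa)$. Now use Fact~\ref{f:ineq}(3).

For the last sentence, intersect $\Spr$ with a club that avoids the other inaccessibles.
\end{proof}

\section{The Model}\label{s:model}

\subsection{Proof of the Main Theorem}

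Let $\V_1$ be the model given by Fact~\ref{f:jo}, or by Lemma~\ref{l:laver} in the supercompact case. Let $\theta,\mu$ be as in the theorem. Let $\V$ be the extension of $\V_1$ by $\Add(\kappa,\mu)$, viewed as adding Cohen functions $f_\eta\in\kappa^\kappa$ for $\eta<\mu$. In $\V$ we have $2^\kappa=\mu=\mu^\kappa$. Construct $\BB$ in $\V$.

We first verify (H). The forcing $\Add(\kappa,\mu)*\dot\TT_\lambda$ is $\kappa$-closed and $\kappa^+$-c.c. So in the strongly unfoldable case, (H) follows from Fact~\ref{f:jo} and Theorem~\ref{t:dense}(c). In the supercompact case, suppose that $(\kappa,\mu]$ contains no inaccessible. Then neither does $(\kappa,\lambda]$, and (H) follows from Lemma~\ref{l:laver} and Corollary~\ref{c:basic}(d),(e).

Choose $U$ by Lemma~\ref{l:select}. Let $G\seq\BB$ be generic, and put
\[
\W=\V[G\cap\BB(U)].
\]
This is a $\kappa$-strategically closed $\kappa^+$-c.c.\ extension of $\V_1$. It satisfies $2^\kappa=\mu$, since $|\BB(U)|\le\mu$. By Lemma~\ref{l:wc}, $\kappa$ is weakly compact in $\W$. In the supercompact case it is supercompact in $\W$, by Lemmas~\ref{l:laver} and~\ref{l:master}.

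Let $i_\xi$ and $\gamma_\xi$ be as in (U1). Each $x_{i_\xi}$ belongs to $\W$. By Corollary~\ref{c:basic}(b), every subset of $V_\kappa$ in $\W$ belongs to $\V[G_{\gamma_\xi}]$ for all large $\xi<\theta$.

\medskip
\underline{The null ideal.} In $\W$ let $N_\xi=\set_0^-(x_{i_\xi}^\cup)$. This is a null set, by Lemma~\ref{l:prom}(a) and Fact~\ref{f:null}(3).

By weak compactness, any null set of $\W$ is covered by $\set_0^-(A)$ for some promise $A\in\W$. For all large $\xi$, the model $\V[G_{\gamma_\xi}]$ contains both $A$ and a club disjoint from $S(A)$. So $A$ is a promise there, and $\set_0^-(A)\seq N_\xi$ by Lemma~\ref{l:am}(c).

Thus every null set is contained in $N_\xi$ for all large $\xi<\theta$. Since $\theta$ is regular, $\add(\QQ_\kappa)\ge\theta\ge\cof(\QQ_\kappa)$. Hence all four characteristics of $\id(\QQ_\kappa)$ equal $\theta$.

\medskip
\underline{Covering and uniformity of the meager ideal.} By Lemma~\ref{l:am}(d), $\W$ contains a $\kappa$-Cohen real $c_\xi$ over $\V[G_{\gamma_\xi}]$ for each $\xi<\theta$. Every meager set of $\W$ omits $c_\xi$ for all large $\xi$. So $\non(\Cohen_\kappa)\le\theta\le\cov(\Cohen_\kappa)$. Fact~\ref{f:ineq}(2) gives the reverse inequalities.

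\medskip
\underline{The numbers $\bk$ and $\dk$.} Let $C_\eta$ be the club of closure points of $f_\eta$. An unbounded set $Z\seq\kappa$ in $\V$ lies in the extension of $\V_1$ by $\kappa$ of the Cohen functions. For every other $\eta$, a density argument gives $Z\not\seq^*C_\eta$. By Theorem~\ref{t:good}, each club of $\W$ is therefore almost contained in $C_\eta$ for at most $\kappa$ many $\eta$.

By Fact~\ref{f:ineq}(4), the first $\kappa^+$ of the clubs $C_\eta$ witness $\bk=\kappa^+$, and the whole family shows that $\dk\ge\mu$. The values of $\add(\Cohen_\kappa)$ and $\cof(\Cohen_\kappa)$ now follow from Fact~\ref{f:ineq}(1). This proves the Main Theorem.\qed

\subsection{Slaloms}

For unbounded $h\in\kappa^\kappa$, the slalom numbers of \cite{BBFM} satisfy
\[
\add(h\text{-slalom})\le\add^{\mathrm{partial}}(\kappa)\le\add(\Cohen_\kappa),
\]
together with the dual inequalities; see \cite[7.1.4]{BGS}. Taking $\kappa^+<\theta<\mu$ in the Main Theorem gives the following corollary, which includes all parts of \cite[Conjecture 7.3.1]{BGS}.

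\begin{cor}
Relative to a strongly unfoldable cardinal, it is consistent that $\kappa$ is weakly compact and that, for all unbounded $h\in\kappa^\kappa$,
\[
\add(h\text{\rm-slalom})=\add^{\mathrm{partial}}(\kappa)<\add(\QQ_\kappa)=\cof(\QQ_\kappa)<\cof^{\mathrm{partial}}(\kappa)=\cof(h\text{\rm-slalom}).
\]
\end{cor}

The opposite inequality $\add(\QQ_\kappa)<\add^{\mathrm{partial}}(\kappa)$ is consistent by \cite[7.2.4]{BGS}. So neither of these two cardinals is provably at most the other.

\end{document}
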